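\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assump}{Assumption}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oL}{o_{L^1}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\sumt}[1]{\sum_{k:\,t_{k+1}\le #1}}

\title{A Short Proof of the Decoupled Functional Central Limit Theorems\\ for Two-Time-Scale Stochastic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-time-scale stochastic approximation (SA) runs two coupled recursions with step sizes of different orders. Han, Li, Liang and Zhang proved that each error, normalized by the square root of its own step size and observed on its own clock, converges to a stationary Ornstein--Uhlenbeck process. Their proof combines tightness estimates for three families of paths, martingale problems, and an ergodicity argument. We give a short proof of the full theorem that needs none of these steps. An integrating factor turns each rescaled recursion into a single martingale, whose Gaussian limit gives the dynamics and the stationary initial law at once. The coupling between the time scales is controlled by one stopped fourth-moment inequality. The proof never differentiates the solution map of the fast equation, so the smoothness assumption on that map and the accompanying step-size restriction can be removed from the theorem.
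\end{abstract}

\section{Introduction}

Many algorithms in bilevel optimization and reinforcement learning seek a common root $(x^\star,y^\star)$ of two operators $F\colon\R^{d_x}\times\R^{d_y}\to\R^{d_x}$ and $G\colon\R^{d_x}\times\R^{d_y}\to\R^{d_y}$ that can only be evaluated with noise. Two-time-scale stochastic approximation (SA) \cite{borkar97} does so by iterating
\begin{equation}\label{eq:alg}
x_{n+1}=x_n-\alpha_n\big(F(x_n,y_n)+\xi_n\big),\qquad
y_{n+1}=y_n-\beta_n\big(G(x_n,y_n)+\psi_n\big),
\end{equation}
with deterministic positive step sizes such that $\kappa_n:=\beta_n/\alpha_n\to0$. The fast iterate $x_n$ tracks the solution $H(y_n)$ of $F(\cdot,y_n)=0$, while the slow iterate $y_n$ approaches $y^\star$. The natural errors are therefore
\[
\hat x_n:=x_n-H(y_n),\qquad \hat y_n:=y_n-y^\star .
\]

Han, Li, Liang and Zhang \cite[Theorem~4.1]{HLLZ} proved functional central limit theorems (FCLTs) for these errors. After normalization by $\sqrt{\alpha_n}$ and $\sqrt{\beta_n}$ respectively, each error converges to its own stationary Ornstein--Uhlenbeck process. Their proof has four stages. It derives one-step recursions, which involves expanding $H$ along the slow iterate. It establishes tightness for three families of paths, and for the slow one this requires unrolling the fast recursion inside a double sum. It then verifies two approximate martingale problems. Finally, it identifies the initial laws through subsequences and geometric ergodicity. The aim of this paper is to reach the same conclusion directly.

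\subsection{Contributions}

\begin{itemize}
\item \textbf{Theoretical contribution.} We prove the decoupled FCLTs (Theorem~\ref{thm:main}) under a subset of the hypotheses of \cite{HLLZ}. In particular, $H$ only has to be Lipschitz, and the step-size condition tied to its smoothness is not needed (Remark~\ref{rem:compare}).

\item \textbf{Technical contribution.} The proof consists of three short lemmas.
\begin{enumerate}[(a)]
\item We center the fast iterate at $x^\star$ instead of $H(y_n)$. No increment of $H$ then appears, and every remainder is handled by a first-moment bound (Lemma~\ref{lem:rec}).
\item We apply an integrating factor to the whole history of the recursion, including the iterations before the observation window. The initial value becomes part of a martingale, and the martingale FCLT yields the stationary limit in one step (Lemma~\ref{lem:linear}).
\item We show that the correction linking the two scales is uniformly small, by stopping its fourth power (Lemma~\ref{lem:max}). This replaces the tightness proof for the slow path.
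\end{enumerate}
Apart from standard facts on weak convergence and linear equations, the only result we import is the textbook martingale FCLT. No lemma of \cite{HLLZ} is used.
\end{itemize}

\subsection{Related Work}

\textbf{Central limit theorems for two-time-scale SA.}
Asymptotic normality at a single iteration is due to Konda and Tsitsiklis \cite{KT} for linear operators and to Mokkadem and Pelletier \cite{MP} for nonlinear ones. Two devices that we use appear in \cite[Section~2.3]{MP}: substituting the fast update into the slow one, with the fast iterate centered at its limit, and summing the noise against matrix exponentials. There they are combined with successive almost sure bounds to give a one-point limit. Moment bounds of the type assumed below are studied in \cite{HLZ}.

\smallskip\noindent
\textbf{Trajectory limits for SA.}
Ornstein--Uhlenbeck limits for a single time scale are classical \cite{BMP,KY}. Lemma~\ref{lem:linear} is a statement of this kind, and we include its proof because it is short. The representation of the stationary Ornstein--Uhlenbeck process behind that proof goes back to Doob \cite{doob}. Bounding an excursion probability by a stopped Lyapunov function, as in Lemma~\ref{lem:max}, is a standard tool of stochastic stability \cite{kushner}. Recent quantitative work \cite{LLZ} concerns the partial sums of the iterates, which are a different process.

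\smallskip\noindent
\textbf{FCLTs for two-time-scale SA.}
Faizal and Borkar \cite{FB} study fluctuations with both iterates on the fast normalization. The decoupled theorem and the construction of its trajectories are due to \cite{HLLZ}, and theirs is the only earlier proof that we know. The idea of correcting the rescaled slow error by a multiple of the rescaled fast error is also theirs. Our auxiliary sequence differs from theirs only in its centering.

\subsection{Notation and Organization}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|V\|_p:=(\E\|V\|^p)^{1/p}$. The symbol $\oL(a_n)$ stands for a random vector $R_n$ with $\E\|R_n\|=o(a_n)$. Weak convergence is denoted by $\Rightarrow$ and convergence in probability by $\pto$. The space $C([0,\infty);\R^d)$ carries the topology of locally uniform convergence. Discarding finitely many initial indices affects none of our conclusions, so we take any moment that is bounded for large $n$ to be finite for all $n\ge1$. Numbered references to \cite{HLLZ} follow its arXiv version.

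Section~\ref{sec:prelim} recalls the standard tools, Section~\ref{sec:assump} lists the assumptions, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:frame} deduces it from the three lemmas, and Section~\ref{sec:conclude} concludes. The lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Stationary Ornstein--Uhlenbeck Process}

Let $\Sigma$ be positive semidefinite and let $-A$ be Hurwitz, meaning that every eigenvalue of $A$ has positive real part. Then $\|e^{As}\|$ decays exponentially as $s\to-\infty$. The equation
\begin{equation}\label{eq:ou}
dV(t)=-AV(t)\,dt+\Sigma^{1/2}\,dW(t),
\end{equation}
with $W$ a standard Brownian motion, has the unique invariant law $\N(0,S)$. Here $S=\int_{-\infty}^0e^{As}\Sigma e^{A^\top s}ds$ is the unique solution of $AS+SA^\top=\Sigma$. We write $\mathrm{OU}(A,\Sigma)$ for the stationary solution, that is, the solution with $V(0)\sim\N(0,S)$ independent of $W$.

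Since $e^{At}V(t)=V(0)+\int_0^te^{As}\Sigma^{1/2}dW(s)$, the stationary solution can be written as
\begin{equation}\label{eq:doob}
V(t)=e^{-At}M(t),\qquad \operatorname{Cov}M(t)=Q(t):=\int_{-\infty}^te^{As}\Sigma e^{A^\top s}\,ds,\qquad t\ge0,
\end{equation}
where $M$ is a continuous centered Gaussian process with independent increments. The function $Q$ determines the law of $M$.

\subsection{The Martingale FCLT}

\begin{prop}[{\cite[Chapter~7, Theorem~1.4]{EK}}]\label{prop:mfclt}
Let $(\F_k)$ be a filtration. For each $n$, let $t_1<t_2<\cdots$ be deterministic real times, depending on $n$ and tending to $+\infty$. Let $\zeta_{n,k}$ be $\F_{k+1}$-measurable vectors in $L^4$ with $\E[\zeta_{n,k}\mid\F_k]=0$. Let $Q$ be a continuous symmetric matrix function on $\R$ with positive semidefinite increments and $Q(-\infty)=0$. Suppose that for every $t\in\R$, as $n\to\infty$,
\[
\sumt{t}\E[\zeta_{n,k}\zeta_{n,k}^\top\mid\F_k]\pto Q(t),\qquad
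\sumt{t}\E\|\zeta_{n,k}\|^4\to0 .
\]
Then $M_n(t):=\sumt{t}\zeta_{n,k}$, $t\ge0$, converges weakly in the Skorokhod space $D([0,\infty);\R^d)$ to the continuous centered Gaussian process with independent increments and covariance $Q(t)$ at time $t$.
\end{prop}

This is case (b) of the cited theorem, applied to the martingales $s\mapsto M_n(\log s)$, which vanish near $s=0$, and then restricted to $s=e^t\ge1$. That case requires the expected maxima of $\|\zeta_{n,k}\|^2$ and of $\|\E[\zeta_{n,k}\zeta_{n,k}^\top\mid\F_k]\|$ over $t_{k+1}\le t$ to vanish. Both are at most $\big(\sumt{t}\E\|\zeta_{n,k}\|^4\big)^{1/2}$.

\section{Assumptions}\label{sec:assump}

\begin{assump}[Lipschitz conditions]\label{as:lip}
For each $y$, the equation $F(x,y)=0$ has a unique solution $x=H(y)$, so that $x^\star=H(y^\star)$. The map $H$ is $L_H$-Lipschitz, and $\|F(x,y)\|\le L_F\|x-H(y)\|$ for all $x,y$.
\end{assump}

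\begin{assump}[Nested local linearity]\label{as:lin}
There are matrices $B_1,B_2,B_3$, a constant $C_0$ and exponents $\delta_F,\delta_G\in(0,1]$ such that, for all $x,y$,
\begin{align*}
\|F(x,y)-B_1(x-H(y))\|&\le C_0\big(\|x-H(y)\|^{1+\delta_F}+\|y-y^\star\|^{1+\delta_F}\big),\\
\|G(x,y)-B_2(x-H(y))-B_3(y-y^\star)\|&\le C_0\big(\|x-H(y)\|^{1+\delta_G}+\|y-y^\star\|^{1+\delta_G}\big).
\end{align*}
\end{assump}

\begin{assump}[Step sizes]\label{as:step}
As $n\to\infty$:
\begin{enumerate}[(i)]
\item $\alpha_n,\beta_n,\kappa_n\to0$;
\item $\beta_{n+1}^{-1}-\beta_n^{-1}\to\tilde\beta\in[0,\infty)$ and $\alpha_{n-1}/\alpha_n=1+\OO(\beta_n)$;
\item $\alpha_n^{1+\delta_F}+\alpha_n^{1+\delta_G}=o(\beta_n)$.
\end{enumerate}
\end{assump}

Condition (ii) gives $\beta_n^{-1}=\OO(n)$, and hence $\sum\beta_n=\sum\alpha_n=\infty$. Since $\beta_{n-1}/\beta_n=1+\beta_{n-1}(\beta_n^{-1}-\beta_{n-1}^{-1})$, it also gives
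\begin{equation}\label{eq:ratio}
\sqrt{\beta_{n-1}/\beta_n}=1+\tfrac12\tilde\beta\beta_n+o(\beta_n).
\end{equation}

\begin{assump}[Stability]\label{as:hur}
With $\widetilde B_3:=B_3-\frac12\tilde\beta I$, the matrices $-B_1$ and $-\widetilde B_3$ are Hurwitz.
\end{assump}

\begin{assump}[Noise]\label{as:noise}
Let $\F_n:=\sigma(x_0,y_0,\xi_k,\psi_k:k<n)$. We have $\E[\xi_n\mid\F_n]=0$, $\E[\psi_n\mid\F_n]=0$, $\sup_n(\|\xi_n\|_4+\|\psi_n\|_4)<\infty$, and
\[
\E\left[\begin{pmatrix}\xi_n\xi_n^\top&\xi_n\psi_n^\top\\ \psi_n\xi_n^\top&\psi_n\psi_n^\top\end{pmatrix}\,\middle|\,\F_n\right]\pto
\begin{pmatrix}\Sigma_\xi&\Sigma_{\xi,\psi}\\ \Sigma_{\xi,\psi}^\top&\Sigma_\psi\end{pmatrix}.
\]
\end{assump}

\begin{assump}[Decoupled rates]\label{as:rate}
$\E\|\hat x_n\|^2=\OO(\alpha_n)$, $\E\|\hat y_n\|^2=\OO(\beta_n)$, and $\E\|\hat x_n\|^4+\E\|\hat y_n\|^4=\OO(\alpha_n^2)$.
\end{assump}

\begin{rema}[Comparison of hypotheses]\label{rem:compare}
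Each condition above is a hypothesis of \cite[Theorem~4.1]{HLLZ}. Our six assumptions are contained, in order, in Assumptions 3.1, 3.3, 3.4, 3.5, 3.6 and 4.1 there. In particular, the rates of Assumption~\ref{as:rate} are assumed in that theorem too.

We omit its Assumption~3.2, which asks for $H$ to be differentiable with a Taylor remainder of order $1+\delta_H$, $\delta_H\ge1/2$. We also omit the condition $\beta_n^{(1+\delta_H)/2}=\OO(\alpha_n)$, the monotonicity conditions on the step sizes, and the Lipschitz bounds on $G$. For $\alpha_n\asymp n^{-a}$ and $\beta_n\asymp n^{-b}$, this removes the restriction $b/a\ge2/(1+\delta_H)$, whose necessity is left open in \cite[Example~3.1]{HLLZ}. Such conditions may still be useful for verifying Assumption~\ref{as:rate}, a question we do not address.
\end{rema}

\section{Main Results}\label{sec:main}

\subsection{Construction of the Trajectories}

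Let $\gamma=(\gamma_k)$ be positive step sizes with $\gamma_k\to0$ and $\sum\gamma_k=\infty$, and let $v=(v_k)$ be a sequence of vectors. We denote by $\I_n^\gamma v$ the function on $[0,\infty)$ that equals $v_k$ at time $\sum_{i=n}^{k-1}\gamma_i$ for every $k\ge n$ and is affine between these times. The trajectories of \cite{HLLZ} are
\[
\bar X_n:=\I_n^\alpha\check x,\qquad \bar Y_n:=\I_n^\beta\check y,\qquad\text{where}\quad
\check x_k:=\frac{\hat x_k}{\sqrt{\alpha_{k-1}}},\quad \check y_k:=\frac{\hat y_k}{\sqrt{\beta_{k-1}}}.
\]

Let $J_n^\gamma(T):=\{k\ge n:\sum_{i=n}^{k-1}\gamma_i\le T\}$ be the window of indices visited up to time $T$. For large $n$, the values of $\I_n^\gamma v$ on $[0,T]$ are convex combinations of the $v_k$ with $k\in J_n^\gamma(T+1)$. Slutsky's theorem therefore gives
\begin{equation}\label{eq:slutsky}
\I_n^\gamma v\Rightarrow V\quad\text{and}\quad\max_{k\in J_n^\gamma(T)}\|v_k'-v_k\|\pto0\ \text{ for all }T
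\qquad\text{imply}\qquad \I_n^\gamma v'\Rightarrow V .
\end{equation}

\subsection{Decoupled Functional Central Limit Theorems}

The matrix $B_1$ is invertible by Assumption~\ref{as:hur}. Put
\[
K:=B_2B_1^{-1},\qquad
\widetilde\Sigma_\psi:=\Sigma_\psi-K\Sigma_{\xi,\psi}-\Sigma_{\xi,\psi}^\top K^\top+K\Sigma_\xi K^\top ,
\]
so that $\widetilde\Sigma_\psi$ is the limiting conditional covariance of $\psi_n-K\xi_n$.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:lip}--\ref{as:rate}, the following hold.
\begin{enumerate}[(i)]
\item In $C([0,\infty);\R^{d_x})$, $\bar X_n$ converges weakly to the stationary solution of
\[
dX(t)=-B_1X(t)\,dt+\Sigma_\xi^{1/2}\,dW(t).
\]
Moreover, $\check x_n\Rightarrow\N(0,\Sigma_x)$, where $B_1\Sigma_x+\Sigma_xB_1^\top=\Sigma_\xi$.
\item In $C([0,\infty);\R^{d_y})$, $\bar Y_n$ converges weakly to the stationary solution of
\[
dY(t)=-\widetilde B_3Y(t)\,dt+\widetilde\Sigma_\psi^{1/2}\,dW(t).
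\]
Moreover, $\check y_n\Rightarrow\N(0,\Sigma_y)$, where $\widetilde B_3\Sigma_y+\Sigma_y\widetilde B_3^\top=\widetilde\Sigma_\psi$.
\end{enumerate}
\end{thm}

The Lyapunov equations are printed without transposes in the statement in \cite{HLLZ}. The form above agrees with the integral formulas for $\Sigma_x$ and $\Sigma_y$ given there.

\section{Framework of Proof}\label{sec:frame}

We reduce both time scales to the same linear recursion, find the limit of that recursion, and then return to the original errors. Assumptions~\ref{as:lip}--\ref{as:rate} are in force in Lemmas~\ref{lem:rec} and~\ref{lem:max}.

\subsection{One-Step Recursions}

Define
\begin{equation}\label{eq:aux}
u_n:=\frac{x_n-x^\star}{\sqrt{\alpha_{n-1}}},\qquad
w_n:=\sqrt{\kappa_{n-1}}\,u_n,\qquad
z_n:=\check y_n-Kw_n .
\end{equation}
The factor $\sqrt{\kappa_{n-1}}$ makes $w_n$ move with the same step $\sqrt{\beta_n}$ as $\check y_n$. Thus $z_n$ is driven by $G-KF$, in which the fast error cancels to first order.

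\begin{lem}[Recursions]\label{lem:rec}
The sequences $(u_n)$ and $(z_n)$ are bounded in $L^1$, and
\begin{align}
u_{n+1}&=(I-\alpha_nB_1)u_n-\sqrt{\alpha_n}\,\xi_n+\oL(\alpha_n),\label{eq:u}\\
z_{n+1}&=(I-\beta_n\widetilde B_3)z_n-\sqrt{\beta_n}\,(\psi_n-K\xi_n)+\oL(\beta_n).\label{eq:z}
\end{align}
\end{lem}

\subsection{The Limit of a Linear Recursion}

\begin{lem}[Linear FCLT]\label{lem:linear}
Let $\gamma_k>0$ satisfy $\gamma_k\to0$ and $\sum\gamma_k=\infty$, and let $-A$ be Hurwitz. Let $\eta_k$ be $\F_{k+1}$-measurable, with $\E[\eta_k\mid\F_k]=0$, $\sup_k\|\eta_k\|_4<\infty$ and $\Sigma_k:=\E[\eta_k\eta_k^\top\mid\F_k]\pto\Sigma$ for a deterministic $\Sigma$. If $(v_k)$ is bounded in $L^1$ and
\[
v_{k+1}=(I-\gamma_kA)v_k-\sqrt{\gamma_k}\,\eta_k+\oL(\gamma_k),
\]
then $\I_n^\gamma v\Rightarrow\mathrm{OU}(A,\Sigma)$ in $C([0,\infty);\R^d)$.
\end{lem}

\subsection{Uniform Control of the Correction}

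Each $w_k$ is of order $\sqrt{\kappa_k}$, but we need smallness over a whole slow window. That window has roughly $T/\beta_n$ indices, so a union bound with fourth moments gives only $\kappa_n^2/\beta_n=\beta_n/\alpha_n^2$, which diverges. The next lemma uses the martingale structure of the increments instead.

\begin{lem}[Maximal inequality]\label{lem:max}
There is a constant $C$ such that, for all $T,\varepsilon>0$ and $n\ge1$,
\[
\Prob\Big(\max_{k\in J_n^\beta(T)}\|w_k\|\ge\varepsilon\Big)\le\frac{C(1+T)}{\varepsilon^4}\,\sup_{k\ge n}\kappa_k .
\]
\end{lem}

\subsection{Assembling the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:linear}, applied to \eqref{eq:u} and to \eqref{eq:z}, gives
\[
\I_n^\alpha u\Rightarrow\mathrm{OU}(B_1,\Sigma_\xi),\qquad
\I_n^\beta z\Rightarrow\mathrm{OU}(\widetilde B_3,\widetilde\Sigma_\psi).
\]
Since $\check y_k-z_k=Kw_k$, Lemma~\ref{lem:max} and \eqref{eq:slutsky} yield $\bar Y_n\Rightarrow\mathrm{OU}(\widetilde B_3,\widetilde\Sigma_\psi)$.

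For the fast path, the Lipschitz property of $H$ gives
\[
\|\check x_k-u_k\|=\frac{\|H(y_k)-H(y^\star)\|}{\sqrt{\alpha_{k-1}}}\le L_H\sqrt{\kappa_{k-1}}\,\|\check y_k\| .
\]
For large $n$ we have $\beta_i\le\alpha_i$ for all $i\ge n$, so $J_n^\alpha(T)\subseteq J_n^\beta(T)$. Consequently
\[
\max_{k\in J_n^\alpha(T)}\|\check x_k-u_k\|\le L_H\,\sup_{k\ge n-1}\sqrt{\kappa_k}\;\sup_{0\le t\le T}\|\bar Y_n(t)\|\pto0,
\]
because the last supremum converges in distribution. By \eqref{eq:slutsky}, $\bar X_n\Rightarrow\mathrm{OU}(B_1,\Sigma_\xi)$. Evaluating both limits at $t=0$ gives the statements about $\check x_n$ and $\check y_n$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Given the decoupled moment rates, the two FCLTs reduce to one limit theorem for a linear recursion and one maximal inequality. The proof also shows that the interpolation of $(x_n-x^\star)/\sqrt{\alpha_{n-1}}$ has the same limit as $\bar X_n$, so the choice of centering is immaterial on the fast time scale. As in \cite{HLLZ}, the two limits are stated separately and the noise is a martingale difference sequence. It would be interesting to see whether a Poisson-equation decomposition gives an equally short argument for Markovian noise.

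\appendix
\section{Proofs of the Lemmas}\label{app}

Write $F_n:=F(x_n,y_n)$ and $G_n:=G(x_n,y_n)$. By Assumption~\ref{as:step}, consecutive terms of $(\alpha_n)$, $(\beta_n)$ and $(\kappa_n)$ have ratios tending to one. Since $\|x_n-x^\star\|\le\|\hat x_n\|+L_H\|\hat y_n\|$, Assumptions~\ref{as:lip} and~\ref{as:rate} give
\begin{equation}\label{eq:mom}
\|u_n\|_4=\OO(1),\qquad\|\check y_n\|_2=\OO(1),\qquad\|w_n\|_4=\OO(\sqrt{\kappa_n}),\qquad\|F_n\|_4=\OO(\sqrt{\alpha_n}).
\end{equation}
Rescaling \eqref{eq:alg} gives the exact identities
\begin{align}
u_{n+1}&=\sqrt{\alpha_{n-1}/\alpha_n}\;u_n-\sqrt{\alpha_n}\,(F_n+\xi_n),\label{eq:exu}\\
\check y_{n+1}&=\sqrt{\beta_{n-1}/\beta_n}\;\check y_n-\sqrt{\beta_n}\,(G_n+\psi_n),\label{eq:exy}\\
w_{n+1}&=\theta_nw_n-\sqrt{\beta_n}\,(F_n+\xi_n),\qquad
\theta_n:=\frac{\alpha_{n-1}}{\alpha_n}\sqrt{\frac{\beta_n}{\beta_{n-1}}}=1+\OO(\beta_n).\label{eq:exw}
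\end{align}

\subsection{Proof of Lemma~\ref{lem:rec}}

Boundedness in $L^1$ follows from \eqref{eq:mom}. For $\delta\in\{\delta_F,\delta_G\}$, Jensen's inequality and Assumptions~\ref{as:rate} and~\ref{as:step}(iii) give
\[
\E\|\hat x_n\|^{1+\delta}+\E\|\hat y_n\|^{1+\delta}=\OO\big(\alpha_n^{(1+\delta)/2}\big)=o\big(\sqrt{\beta_n}\big).
\]
Hence, by Assumption~\ref{as:lin},
\begin{equation}\label{eq:FG}
F_n=B_1\hat x_n+\oL\big(\sqrt{\beta_n}\big),\qquad
G_n=B_2\hat x_n+B_3\hat y_n+\oL\big(\sqrt{\beta_n}\big).
\end{equation}

\textbf{The fast recursion.} The vectors $\hat x_n$ and $x_n-x^\star$ differ by at most $L_H\|\hat y_n\|$, whose mean is $\OO(\sqrt{\beta_n})=o(\sqrt{\alpha_n})$. So $F_n=\sqrt{\alpha_n}B_1u_n+\oL(\sqrt{\alpha_n})$. Inserting this and $\sqrt{\alpha_{n-1}/\alpha_n}=1+o(\alpha_n)$ into \eqref{eq:exu} gives \eqref{eq:u}.

\textbf{The slow recursion.} Since $KB_1=B_2$, \eqref{eq:FG} gives $G_n-KF_n=\sqrt{\beta_n}B_3\check y_n+\oL(\sqrt{\beta_n})$. Subtract $K$ times \eqref{eq:exw} from \eqref{eq:exy}. Using \eqref{eq:ratio} and $\beta_nw_n=\oL(\beta_n)$, we obtain
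\[
z_{n+1}=z_n-\beta_n\widetilde B_3\check y_n-\sqrt{\beta_n}\,(\psi_n-K\xi_n)+\oL(\beta_n).
\]
Replacing $\check y_n$ by $z_n$ in the drift costs $\beta_n\widetilde B_3Kw_n=\oL(\beta_n)$, which proves \eqref{eq:z}.\qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Place the time origin at iteration $n$ by setting $t_k:=\sum_{i=1}^{k-1}\gamma_i-\sum_{i=1}^{n-1}\gamma_i$ for all $k\ge1$. Then $t_n=0$, and $t_k\to-\infty$ as $n\to\infty$ for each fixed $k$.

\textbf{Step 1: A Riemann sum.} Let $f$ be a continuous scalar or matrix function with $\|f(s)\|=\OO(e^{cs})$ as $s\to-\infty$ for some $c>0$, and let $a_k\to a$ be real numbers. For every $t\in\R$,
\begin{equation}\label{eq:riemann}
\sumt{t}\gamma_ka_kf(t_{k+1})\to a\int_{-\infty}^tf(s)\,ds\qquad(n\to\infty).
\end{equation}
Indeed, the sum is the integral of the step function equal to $a_kf(t_{k+1})$ on each $(t_k,t_{k+1}]$ with $t_{k+1}\le t$, and zero elsewhere. As $(a_k)$ and $(\gamma_k)$ are bounded, this function is dominated by a constant multiple of $e^{cs}$ on $(-\infty,t]$. For fixed $s<t$, the index $k$ with $s\in(t_k,t_{k+1}]$ tends to infinity with $n$. Hence $a_k\to a$ and $t_{k+1}\to s$, and the step function converges to $af(s)$. Dominated convergence gives \eqref{eq:riemann}.

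\textbf{Step 2: The integrating factor.} Since $I-\gamma_kA=e^{-\gamma_kA}+\OO(\gamma_k^2)$ and $(v_k)$ is bounded in $L^1$,
\[
v_{k+1}=e^{-\gamma_kA}v_k-\sqrt{\gamma_k}\,\eta_k+\gamma_kr_k,\qquad\E\|r_k\|\to0 .
\]
Put $\zeta_{n,k}:=-\sqrt{\gamma_k}\,e^{At_{k+1}}\eta_k$ and $M_n(t):=\sumt{t}\zeta_{n,k}$. Multiplying by $e^{At_{k+1}}$ and summing over $1\le k<m$ gives
\[
e^{At_m}v_m=M_n(t_m)+e^{At_1}v_1+\sum_{k=1}^{m-1}\gamma_ke^{At_{k+1}}r_k .
\]
Let $\tilde v_m:=e^{-At_m}M_n(t_m)$, which does not depend on $n$. By \eqref{eq:riemann} with $a_k=\E\|r_k\|$,
\begin{equation}\label{eq:close}
\E\max_{m\in J_n^\gamma(T)}\|v_m-\tilde v_m\|
\le e^{\|A\|T}\Big(\|e^{At_1}\|\,\E\|v_1\|+\sumt{T}\gamma_k\|e^{At_{k+1}}\|\,\E\|r_k\|\Big)\to0 .
\end{equation}

\textbf{Step 3: The martingale limit.} The matrices $\Sigma_k$ are bounded in $L^2$ and converge in probability, so $\E\|\Sigma_k-\Sigma\|\to0$. With $Q$ as in \eqref{eq:doob}, three applications of \eqref{eq:riemann} give
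\begin{gather*}
\sumt{t}\gamma_ke^{At_{k+1}}\Sigma e^{A^\top t_{k+1}}\to Q(t),\qquad
\sumt{t}\gamma_k\|e^{At_{k+1}}\|^2\,\E\|\Sigma_k-\Sigma\|\to0,\\
\sumt{t}\gamma_k\|e^{At_{k+1}}\|^4\,\big(\gamma_k\E\|\eta_k\|^4\big)\to0 .
\end{gather*}
The first two limits give the covariance condition of Proposition~\ref{prop:mfclt}, and the third gives its moment condition. Thus $M_n\Rightarrow M$, where $M$ is the process in \eqref{eq:doob}.

The path $\I_n^\gamma\tilde v$ is the linear interpolation of $t\mapsto e^{-At}M_n(t)$ on a deterministic grid of mesh $\sup_{k\ge n}\gamma_k\to0$. Since $M$ is continuous, Skorokhod's representation theorem provides copies of $M_n$ that converge locally uniformly to a copy of $M$, almost surely. The corresponding interpolations converge locally uniformly to $e^{-At}M(t)$. Hence $\I_n^\gamma\tilde v\Rightarrow\mathrm{OU}(A,\Sigma)$, and \eqref{eq:close} and \eqref{eq:slutsky} complete the proof.\qed

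\subsection{Proof of Lemma~\ref{lem:max}}

By \eqref{eq:exw}, the increment $\Delta_k:=w_{k+1}-w_k$ equals $b_k-\sqrt{\beta_k}\,\xi_k$, where $b_k:=(\theta_k-1)w_k-\sqrt{\beta_k}F_k$ is $\F_k$-measurable. By \eqref{eq:mom},
\[
\|w_k\|_4=\OO(\sqrt{\kappa_k}),\qquad\|b_k\|_4=\OO\big(\sqrt{\alpha_k\beta_k}\big),\qquad\|\Delta_k\|_4=\OO\big(\sqrt{\beta_k}\big).
\]
For any vectors $w$ and $\Delta$, expanding $(\|w\|^2+2\langle w,\Delta\rangle+\|\Delta\|^2)^2$ and using $4\|w\|\|\Delta\|^3\le2\|w\|^2\|\Delta\|^2+2\|\Delta\|^4$ gives
\[
\|w+\Delta\|^4\le\|w\|^4+4\|w\|^2\langle w,\Delta\rangle+8\|w\|^2\|\Delta\|^2+3\|\Delta\|^4 .
\]
Therefore
\begin{equation}\label{eq:drift}
\|w_{k+1}\|^4-\|w_k\|^4\le-4\sqrt{\beta_k}\,\|w_k\|^2\langle w_k,\xi_k\rangle+c_k,
\end{equation}
where $c_k:=4\|w_k\|^3\|b_k\|+8\|w_k\|^2\|\Delta_k\|^2+3\|\Delta_k\|^4\ge0$. By H\"older's inequality, the first term on the right of \eqref{eq:drift} is integrable, so it has conditional mean zero given $\F_k$. The same inequality gives
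\[
\E c_k=\OO\big(\kappa_k^{3/2}\sqrt{\alpha_k\beta_k}+\kappa_k\beta_k+\beta_k^2\big)=\OO(\kappa_k\beta_k).
\]

Let $N:=\max J_n^\beta(T)$. Let $\tau$ be the first $k\in\{n,\dots,N\}$ with $\|w_k\|\ge\varepsilon$, and set $\tau:=N$ if there is none. Multiply \eqref{eq:drift} by the $\F_k$-measurable indicator of $\{\tau>k\}$, sum over $n\le k<N$, and take expectations. Since $\sum_{k=n}^{N-1}\beta_k\le T$, we obtain
\[
\varepsilon^4\,\Prob\Big(\max_{k\in J_n^\beta(T)}\|w_k\|\ge\varepsilon\Big)
\le\E\|w_\tau\|^4
\le\E\|w_n\|^4+\sum_{k=n}^{N-1}\E c_k
\le C(1+T)\sup_{k\ge n}\kappa_k .
\]
This is the stated bound.\qed

\end{document}
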